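# Quantized diffusion exponents in the climbing sine map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The climbing sine map shows localized, diffusive and ballistic motion on intricately nested sets of parameters. We prove that it has no other scaling regime: for every value of the parameter, if the mean square displacement grows like $n^{\gamma+o(1)}$, then $\gamma$ is $0$, $1$ or $2$. This follows from the existence of arbitrarily late time windows $[t,t^{1+\kappa}]$ on which the time-averaged mean square displacement is an integer power of time, up to bounded factors. For a generic parameter of the bifurcation set the exponent does not exist and oscillates between $0$ and $2$.

Periodically continued maps of the line are among the simplest systems in which chaos produces diffusion [1]. Their transport is classified by the exponent in $\langle x_n^2\rangle\sim n^\gamma$. Piecewise expanding maps diffuse normally, with a diffusion coefficient that depends irregularly on parameters [2]. Maps with marginal fixed points realize every $\gamma$ between $0$ and $2$ [3]. Smooth maps with critical points are less well understood. For the standard example, the climbing sine map, Korabel and Klages [4] found in simulations that normal diffusion is interrupted on all scales by ballistic and localized windows. Whether these three regimes are the only ones was not settled. Rigorous work on related maps treats large sets of parameters [5] or assumes growth of the derivative along the critical orbit [6]. It does not cover parameters whose critical orbit passes through infinitely many almost tangent bifurcations. Exceptional parameters can have very irregular statistics [7], and each such passage imitates a marginal fixed point, so one might expect that careful tuning produces fractional exponents.

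We prove that this never happens. A passage through an almost tangent channel multiplies a geometric modulus by a definite factor, so that only $O(\log\log T)$ channels matter up to time $T$. Between their time scales lie long windows on which the Laplace transform of the mean square displacement is comparable to a quotient of analytic functions. This forces an integer power. We build on Lyubich's theorem on the principal nest [8], and the quantity $\sigma_k$ below is a real version of the asymmetric modulus that he introduced with Kahn (see also [9]). Our capacities adapt an idea of Avila and Moreira [10], and the last step is in the spirit of operator renewal theory [11].

The map is
$$x_{n+1}=M(x_n),\qquad M(x)=x+a\sin 2\pi x. \tag{1}$$
Brackets denote the average over $x_0\in[0,1]$. Put
$$m_n=1+\langle x_n^2\rangle,\qquad F(s)=\sum_{n\ge0}e^{-sn}m_n,\qquad \bar m(t)=F(1/t)/t. \tag{2}$$
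Let $\gamma_-$ and $\gamma_+$ be the lower and upper limits of $\log m_n/\log n$. Clearly $0\le\gamma_-\le\gamma_+\le2$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $a$, and $\delta$ denotes small positive constants.

**Theorem 1.** *For every real $a$ there are $\kappa>0$, times $t_i\to\infty$ and integers $p_i$ such that*
$$\bar m(t)\asymp \bar m(t_i)\,(t/t_i)^{p_i}\qquad(t_i\le t\le t_i^{1+\kappa}). \tag{3}$$
*Consequently $\operatorname{dist}([\gamma_-,\gamma_+],\mathbb Z)\le(\gamma_+-\gamma_-)/\kappa$. In particular, if $\gamma_-=\gamma_+=\gamma$, then $\gamma\in\{0,1,2\}$.*

The consequence follows by comparing (3) at the two ends of a window with $t^{\gamma_--o(1)}\le\bar m(t)\le t^{\gamma_++o(1)}$.

The shift by $1/2$ changes the sign of $a$. Let $c$ be the critical point in $(0,1/2)$, and let $a_0=0.7326\ldots$ be the parameter with $M(c)=1$. For $0\le a\le a_0$ the interval $[0,1]$ is invariant and (3) is trivial. From now on $a>a_0$. Let $\mathcal M$ be the set of such $a$ for which the orbit of $c$ hits $\frac12\mathbb Z$. Its closure $\mathcal B$ in $(a_0,\infty)$ is the bifurcation set.

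**Theorem 2.** *The parameters with $\gamma=0$ and those with $\gamma=2$ are both dense in $\mathcal B$. On a residual subset of $\mathcal B$ one has $\gamma_-=0$ and $\gamma_+=2$.*

We begin with the geometry. The map commutes with the group $\Gamma$ of isometries $x\mapsto\pm x+p$, $p\in\mathbb Z$, and induces a map $f$ of $[0,1/2]$. The points of $\frac12\mathbb Z$ are repelling fixed points, and they cut the line into *cells*. The Schwarzian derivative of $M$ is negative, so we can use the Koebe principle and the theorems of Singer and Mañé [12].

A *piece* of depth $d$ is a component of $(0,1/2)\setminus M^{-d}(\frac12\mathbb Z)$. Two pieces are nested or disjoint, and pull-backs of pieces along orbits are pieces. A pull-back is diffeomorphic if none of its pieces before the last contains $c$. *Landing domains* and *return domains* of a piece are the domains of the branches of its first entry map (time $\ge0$) and first return map. For an interval $X$ in an open set $Y$ put
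$$\ell(X,Y)=\min\{1,\ |X|/\operatorname{dist}(X,\partial Y)\}.$$
Then $\ell(X,Z)\le\ell(X,Y)\ell(Y,Z)$ for $X\subset Y\subset Z$. Diffeomorphic pull-backs contract hyperbolic length, so they increase $\ell$ by at most a bounded factor.

The principal nest starts with $P^0=(0,1/2)$, and $P^{m+1}$ is the return domain of $P^m$ containing $c$. The return to $P^m$ is *central* if $c$ returns into $P^{m+1}$. There are three cases:

1. The nest is finite.
2. All sufficiently deep returns are central.
3. Infinitely many returns are non-central.

We treat the third case first.

Take $I=P^m$, let $C=P^{m+1}$, and let $g:C\to I$ be the return map, with return time $r$. Write $I^j=P^{m+j}$, and let $N\ge1$ be the first index with $g(c)\notin I^N$. The pieces $I^1,\dots,I^N$ form a *cascade*. Passing repeatedly from $I$ to $I^N$ gives levels $I_k$, with data $C_k,r_k,N_k$. Put
$$\lambda_k=e^{-\mu_k}=|C_k|/|I_k|,\qquad \Lambda_k=|I_{k+1}|/|I_k|\le\lambda_k.$$

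Lyubich's theorem [8] says that for a generalized quadratic-like map, the modulus of the principal annulus following the $k$th non-central return is at least a positive constant times $k$. Such a map sends disjoint discs, compactly contained in a disc $V$, onto $V$, one of them with degree two and the others conformally.

To apply it, let $\mathcal R=\{0<\operatorname{Re}z<\frac12,\ |\operatorname{Im}z|<1\}$. The vertical sides of $\mathcal R$ are mapped into their own lines, and the horizontal sides into $|z|>a+3$. Hence the components of $M^{-1}(\Gamma\mathcal R)$ that meet $(0,1/2)$ are discs in $\mathcal R$. They are mapped conformally, except for the component $V\ni c$, which has degree two. Since $M(c)>1$, $V$ is compactly contained in $\mathcal R$. The first return map to $V$ modulo $\Gamma$ is therefore generalized quadratic-like, and the real traces of its nest are the $P^m$. Thus
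$$\mu_k\gtrsim k. \tag{4}$$
We discard finitely many levels, so that $\lambda_k$ is as small as needed for all $k\ge-2$. By (4) the nest shrinks to $c$. All cycles are therefore repelling, by Singer's theorem. By Mañé's theorem, orbits avoiding a given neighbourhood of $c$ expand exponentially, and the set avoiding it for $t$ steps has exponentially small measure.

Call a visit of an orbit segment to $I$ a *Markov visit* if the preceding visit, if any, was outside $C$.

**Lemma 1.** *Let $1\le j\le N$. If a segment ends with a Markov visit to $I$ and avoids $I^j$ before that time, then $I$ pulls back diffeomorphically along it. A first visit to $I^j$ is a Markov visit.*

*Proof.* Go backwards in time. The pull-back cannot contain $c$ when the orbit is outside $C$. A visit to $I^i\setminus I^{i+1}$, $1\le i<j$, is followed by a visit to $I^{i-1}\setminus I^i$, which is not the final one. There the pull-back does not contain $c$, so it is disjoint from $I^i\ni g(c)$. Hence its preimage does not contain $c$. The last assertion holds because $g$ maps $I^i\setminus I^{i+1}$ outside $I^j$. ∎

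Thus every landing branch onto $I_k$ extends onto $I_{k-1}$ and is almost affine. Every return branch is $f$ followed by such a map. On $I=I_k$ we use the coordinate $y=\pm\sqrt{M(c)-M(x)}$, scaled and oriented so that $g''$ is close to $2$. Write
$$v=g(0),\qquad I^j=(-b_j,b_j),\qquad \Delta_j=(b_{j+1},b_j).$$
A non-central return branch $R$ satisfies
$$|R'(y)|\ge3.5\,|y|/b_0. \tag{5}$$
If $N\ge2$, then $b_0\asymp b_1^2\asymp\lambda^{-2}$ and $\Lambda\lesssim\lambda^{3/2}$.

The cascade is *high* if $v\le-b_N$. Then $b_N$ is at least about $2$, so $|g'|>3$ on $C\setminus I^N$. It is *low* if $v\ge b_N$. Then $g$ has no fixed point and $g(y)-y$ is uniformly convex. The usual estimates for passing an almost parabolic point [13] give, for low cascades with $N\ge2$,
$$|\Delta_l|\gtrsim(l+1)^{-2},\qquad \sum_{j\le l<N/2}|\Delta_l|\lesssim\frac1j,\quad b_j\asymp1\quad(2j_*\le j<N/2). \tag{6}$$
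Here $j_*=O(\log\mu)$ is the first index with $b_{j_*}\le10$.

The geometric heart of the argument is that low cascades are rare. Put $\varphi_k=|\Delta_{N-1}|/b_{N-1}$ for a high cascade and $\varphi_k=1$ for a low one. Let $u_k$ be the supremum of $\ell(L,I_k\setminus C_k)$ over the non-central return domains $L$, and put $\sigma_k=-\log(\lambda_k^2u_k)\ge2\mu_k$.

**Lemma 2.** *One has*
$$\sigma_{k+1}\ge\sigma_k+\log(1/\varphi_k)-O(1),\qquad \mu_{k+1}\ge\sigma_k/4-O(1). \tag{7}$$
*For a low cascade with $N_k\ge2$,*
$$\sigma_{k+1}\ge\sigma_k+\mu_k-O(1). \tag{8}$$
*The number of such cascades before level $k$ is $O(\log\mu_k)$.*

*Proof.* Drop the index $k$ and mark level $k+1$ by primes. Let $E=g(I^N)=(v,b_{N-1})$. Let $W_0$ be the landing domain of $I^N$ containing $v$, and $\Delta$ the component of $I^{N-1}\setminus I^N$ containing it. Then $C'=g^{-1}W_0$, and the other return domains are preimages of landing domains $W\subset E$. Hence
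$$\lambda'^2\lesssim\frac{|W_0\cap E|}{|E|}\lesssim\varphi\,\ell(W_0,\Delta),\qquad u'\lesssim\sup_W\ell(W,E\setminus W_0).$$
By Lemma 1, each landing domain $W\ne I^N$ in $I$ lies in a diffeomorphic pull-back $\tilde W$ of $I$, disjoint from $I^N$, with $\ell(W,\tilde W)\lesssim\Lambda$. If $W\subset I^{N-1}$, then $g^{N-1}\tilde W$ lies in a non-central return domain, so $\ell(\tilde W,I^{N-1}\setminus I^N)\lesssim u$. In particular $\ell(W_0,\Delta)\lesssim\Lambda u$, which gives the second inequality in (7). We now bound $q=\lambda'^2\ell(W,E\setminus W_0)$ in three cases.

If $W\ne I^N$ and $W_0\cap\tilde W=\emptyset$, the second factor is $O(\Lambda)$. So $q\lesssim\varphi u\Lambda^2$.

If $W\ne I^N$ and $W_0\subset\tilde W$, map $\tilde W$ onto $I$. Then $W$ goes to $I^N$, and $W_0$ goes to a landing domain $W_*$ at some distance $e$ from $I^N$. Since $\ell(W_*,I\setminus I^N)\lesssim\Lambda$, we have
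$$\ell(W_*,I)\lesssim\Lambda e/|I|,\qquad \ell(I^N,I\setminus W_*)\lesssim\Lambda|I|/e.$$
Pulling back gives $q\lesssim\varphi u\Lambda^2$ again.

The case $W=I^N$ occurs only in a high cascade. With $e=\operatorname{dist}(W_0,I^N)\le|\Delta|$ we have $|W_0|\lesssim\Lambda ue$, and so
$$q\lesssim\Lambda u\,\frac{\min(e,b_N)}{b_{N-1}}\lesssim\varphi u\,\frac{b_N^2}{b_0b_{N-1}}\lesssim\varphi u\lambda^2.$$
The last step is an identity for $N=1$. For $N\ge2$ it uses $b_N^2\lesssim b_{N-1}$ and $b_0\asymp b_1^2$.

This proves (7). It also proves (8), since $\Lambda^2\lesssim\lambda^3$ when $N\ge2$.

For a large constant $A_1$ the sequence $Y_k=\sigma_k+A_1k$ increases. By (4), (7) and (8), $Y_{k+1}\ge(1+\delta)Y_{k-1}$ at every sufficiently deep low cascade with $N_k\ge2$. Finally $Y_{k-1}\lesssim\mu_k$, which gives the count. ∎

Next we show that deep levels are seldom reached. An *end interval* of $Y$ is a subinterval sharing an endpoint with $Y$. A diffeomorphic branch onto $Y$ carries Lebesgue measure to a density $\rho$ with $\rho^{-1/2}$ concave. Such a density has no interior maximum, so it is a mixture of uniform densities on end intervals.

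Let $\operatorname{cap}_Y(X)$ be the supremum of the probability of $X$ over all such densities, conditioned on arbitrary end intervals. This class of measures is preserved by conditioning on the domain of a diffeomorphic branch and pushing forward. By concavity, each member is dominated by a bounded multiple of a mixture of uniform densities on end intervals $Q$. Thus $\operatorname{cap}_Y(X)\asymp\sup_Q|X\cap Q|/|Q|$. It follows that $\operatorname{cap}_Y(X)\lesssim\ell(X,Y)$ for an interval $X$. If $G:U\to Y$ is the fold $f$ followed by a diffeomorphic branch onto $Y$, it also follows that
$$\operatorname{cap}_U(G^{-1}X)\lesssim\operatorname{cap}_Y(X)^{1/2}. \tag{9}$$

**Lemma 3.** *There is a constant $A$ such that, for large $T$, if $\mu_0+\dots+\mu_k\ge A\log T$, then the probability of entering $C_k$ by time $T^2$ is $O(T^{-20})$.*

*Proof.* Let $q_k(h)$ be the capacity in $I_k$ of the points that visit $C_k$ before time $h$. Let $U$ be the pull-back of $I=I_k$ along the orbit of $c$ up to the first return after $g^N(c)$. Then $C_{k+1}\subset U\subset I_{k+1}$, and the map $G:U\to I$ is of the type in (9). Since $G(C_{k+1})$ lies in a landing domain of $I^N$, we get $\operatorname{cap}_U(C_{k+1})\lesssim\lambda_k^{1/2}$.

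A point of $U$ cannot return to $U\subset C_k$ before $G$ has been applied. By (9), there is therefore an $\varepsilon_0>0$ such that $q_k(h)\le\varepsilon_0$ implies that the points returning to $U$ before time $h$ have capacity at most $1/2$.

Start from a measure of our class on $I_{k+1}$. Until $C_{k+1}$ is entered, all visits to $U$ are made by diffeomorphic branches. At each visit, the conditional probability of lying in $C_{k+1}$ is $O(\lambda_k^{1/2})$, and that of not returning before time $h$ is at least $1/2$. The expected number of these visits before time $nh$ is thus $O(n)$. Hence
$$q_{k+1}(nh)\lesssim n\lambda_k^{1/2}\qquad(n\ge1).$$
Put $h_0=1$ and $h_{k+1}=h_k\lambda_k^{-1/4}$. Induction gives $q_{k+1}(h_{k+1})\le\lambda_k^{1/5}\le\varepsilon_0$.

Now condition on the successive first entries to the $I_i$. The probability in question is at most the product of $\lambda_i^{1/5}$ over those $i<k$ with $h_{i+1}>T^2$. This product is at most $T^2\exp(-\frac15\sum_{i<k}\mu_i)$. By Lemma 1 the probability is also $O(T^2\lambda_k)$. One of these two bounds suffices if $A=400$. ∎

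We can now choose the time windows. Let $K(T)$ be the first $k$ with $\mu_0+\dots+\mu_k\ge A\log T$. By (4), $K(T)=O(\sqrt{\log T})$. Let $\tau_k$ be the product of the $N_i$ over the low cascades with $0\le i<k$. Since $r_{k+1}\ge N_kr_k$, we have $r_k\ge\tau_k$.

There are $\theta\in(0,1/6]$ and arbitrarily large $T$ such that
$$\tau_k\notin(T,T^{1+6\theta})\quad\text{for all }k\le K(T). \tag{10}$$
Otherwise the values $T_i=T_0^{(1+6\theta)^i}$ would yield at least $i$ low cascades with $N\ge2$ before level $K(T_i)$. Lemma 2 allows only $O(\log\log T_i)=O(\theta i)+O(1)$ of them, a contradiction for small $\theta$.

Fix such a $T$, and put
$$\Omega=\log^2T,\qquad D=T^{1+2\theta},\qquad T'=T^{1+3\theta}.$$
We omit the rounding of times and indices to integers. Let $K$ be the first level $k\ge0$ at which one of the following conditions holds. The first applicable condition defines a piece $J\ni c$ in $I_K$.

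- **(S1)** $k=K(T)$. Then $J$ has depth $\operatorname{depth}(I_K)+\min(r_K,T^{1+\theta})$.
- **(S2)** The cascade is high and $N_k>\Omega$. Then $J=I_K^{\Omega}$.
- **(S3)** The cascade is low and $\tau_{k+1}>T$. Then $J=I_K^{N_*}$, where $N_*=T^\theta$.
- **(S4)** $\Lambda_k<T^{-A}$. Then $J=I_{K+1}$.

In case (S3), (10) gives $N_K\ge T^{6\theta}$ and $N_Kr_K\ge T^{1+6\theta}$. In all cases $\tau_K\le T$ and $|I_K|\ge\exp(-O(\log^{3/2}T))$. Let $B$ be the symmetric interval about $c$ of length $e^{-\Omega}$.

**Lemma 4.** *For $0\le k\le K$, a segment avoiding $I_k$ satisfies*
$$\log|Df^t|\ge t/\Theta_k-\Omega_k,$$
*where $\Theta_k\le\tau_k(\log T)^{O(k+1)}\le T^{1+o(1)}$ and $\Omega_k=O((k+1)\Omega)$. A segment avoiding $J\cup B$ satisfies $\log|Df^t|\ge-\log^3T$. The depth of $J$ is at most $T^{1+\theta+o(1)}$.*

*Proof.* For $k=0$ use Mañé's theorem, with $\Omega_0=\Omega$. Assume the bound at level $k<K$. Then a landing on $I_k$, or a return from a point outside $B$, with derivative $R'$ takes time $O(\Theta_k(\log^+|R'|+\Omega_k))$. In particular $r_k\lesssim\Theta_k\Omega_k$.

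Consider a segment avoiding $I_{k+1}$. Call a visit to $I_k$ *inner* if $|y|\le0.6\,b_0$, and cut the segment at its inner Markov visits. A block between two cuts consists of a run of fewer than $N_k$ central returns, one non-central return, and then returns from non-inner points. By (5), these last returns have derivative greater than $2$, and the preceding one has derivative at least $e^{-O(\Omega)}$.

Any run of central returns also has derivative at least $e^{-O(\Omega)}$. In a high cascade this is clear. In a low one, convexity gives $g'(b_l)\ge|\Delta_{l-1}|/|\Delta_l|$. The product over the steps after the first therefore telescopes, and (6) applies.

So a block, complete or not, has a logarithmic derivative $\mathfrak l\ge-O(\Omega)$ and lasts a time $O(\Theta_k\Omega_kN_k(\mathfrak l+O(\Omega)))$. The same is true of the initial landing, by the Koebe principle.

By Lemma 1, a complete block is a diffeomorphism onto $I_k$ from an interval on one side of $c$. It starts at an inner point, so it expands the hyperbolic metric of $I_k$ there by at least $1+\delta$. At inner points this metric is comparable to the scaled Euclidean one. Hence the duration of a complete block is $O(\Theta_k\Omega_kN_k\Omega)$ times the logarithm of its hyperbolic expansion.

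After the last visit there remain one step with derivative at least $e^{-O(\Omega)}$ and a segment avoiding $I_k$. Adding up, we can take
$$\Theta_{k+1}=O(\Omega\,\Omega_kN_k)\,\Theta_k,\qquad \Omega_{k+1}=\Omega_k+O(\Omega).$$
High cascades before level $K$ have $N_k\le\Omega$, so the first claim follows. The same decomposition at level $K$, where runs are shorter than $T$, gives the second. The third follows from $\operatorname{depth}(I_k^j)=\operatorname{depth}(I_k)+jr_k$ and the bound on $r_k$, which also holds at level $K$ outside case (S1). ∎

Several events can now be ignored. The first visit to $B$ or $J$ is a Markov visit to $I_K$. Hence the probability of entering $B$ before $J$ by time $T^2$ is $O(T^2|B|/|I_K|)=O(e^{-\Omega/2})$.

In cases (S1) and (S4), $J$ itself is entered by time $T^2$ with probability $O(T^{-20})$. If $J=C_K$ in (S1), this is Lemma 3. Otherwise $|J|/|I_K|\le T^{-A}$, by definition in (S4) and by Lemma 4 applied to $f(J)$ in (S1).

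Say that an orbit *strays* if, before entering $J$, it avoids $I_0$ for $D$ consecutive steps. Along segments of length at most $T^2$ avoiding $J\cup B$, Lemma 4 shows that intervals of length $\exp(-3\log^3T)$ pull back with bounded distortion. The image density of these orbits is therefore $O(\exp(3\log^3T))$. By Mañé's theorem, the probability of straying by time $T^2$ is $O(e^{-\Omega/2})$.

The remaining orbits soon reach one of a bounded number of reference intervals. By (7), for $K-k_0<i<K$,
$$\sum_{k<K-k_0}\log(1/\varphi_k)\le4\mu_i+O(K).$$
Some such $i$ has $\mu_i\le A\log T/(k_0-1)$. Fix $k_0$ so that the sum is at most $(\theta/2+o(1))\log T$. If $K\le k_0$, the sum is simply omitted.

We define *seeds* $S$, each with an enlargement $\hat S$. The first is $S=I_0$, with $\hat S=I_{-1}$. There is one more for every $k\ge0$ with $K-k_0\le k<K$ and $\varphi_k$ below a small constant. At such a level $g$ is close to $y^2-2$. We take $\hat S=I_{k+1}$, and let $S$ be its pull-back by a fixed large iterate of $g$ along the fixed point near $y=-1$. All seeds have $\ell(S,\hat S)$ as small as we wish, and $|S|\ge\exp(-O(\log^{3/2}T))$.

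A *good piece* is a pull-back of a seed $S$, over a time in $[D,T']$, along which $\hat S$ pulls back diffeomorphically.

**Lemma 5.** *Outside a set of measure $O(e^{-\Omega/2})$, every point lies in a good piece or enters $J$ by time $T'$.*

*Proof.* A *Markov piece* of level $k$ is a diffeomorphic pull-back of $I_k$. Put $D_1=4(K+2)D$.

(a) *A point that neither enters $J$ nor strays by time $t+D_1$ lies in a Markov piece with time in $[t,t+D_1]$. The level can be taken at most $k$ if the orbit avoids $I_{k+1}$ during $(t,t+D_1]$.*

Divide this period into stretches of length $D$. The deepest level visited from a given stretch onwards is monotone and takes at most $K+1$ values. So it has the same value $l$ for three consecutive stretches. Runs of central returns last less than $D$. Hence there is a Markov visit to $I_l$ at least $D$ steps after the first of these stretches begins. By Lemma 1, $I_l$ pulls back diffeomorphically to that beginning. Earlier pull-backs are deeper than $J$, so they could contain $c$ only by lying in $J$. This proves (a).

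Call a point *absorbed* once it has reached a good piece, entered $J$ or strayed.

(b) *In a Markov piece of level $k+1$ with time at least $D$, a fraction $\gtrsim\varphi_k$ is absorbed or reaches a Markov piece of level at most $k$ within a further time $2D_1$. If cascade $k$ has a seed, the fraction is $\gtrsim1$.*

It suffices to treat the uniform density on an end interval $Q$ in one half of $I_{k+1}$. Its image under $g$ dominates a fixed multiple of the uniform density on $g(Q)$. The part $Q'=g(Q)\cap\Delta_{N-1}$ has relative length $\gtrsim\varphi_k$.

In the notation of Lemma 2, the landing domains $W$ with $v\in\tilde W$ fill only a fraction $O(\Lambda_k)$ of $Q'$. Indeed, these $\tilde W$ are nested, and each is disjoint from the $W$ of any larger one. So their parts to the right of the respective $W$ are disjoint. These parts lie in $Q'$ when $W$ meets $Q'$, and have length $\gtrsim|W|/\Lambda_k$.

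For all other $W$, the interval $I_k$ pulls back diffeomorphically along the return to $I_{k+1}$. If this return takes time at most $D_1$, we have a Markov piece of level $k$, or a good piece when $k=-1$. If it takes longer, apply (a).

Suppose that cascade $k$ has a seed. If $|Q|\lesssim\varphi_k$, the fraction just found is $\gtrsim1$. Otherwise consider the repelling fixed point of $g$ near $y=2$, which is within $O(\varphi_k)$ of $b_N$. The pull-backs of $S$ by the branch fixing it have length comparable to their distance from it, and decrease geometrically. One of them, or its mirror image, lies in $Q$ and has length $\asymp|Q|$. This proves (b).

Apply (b) at most $K+1$ times, each time to the maximal pieces obtained. A fraction at least $\eta=T^{-\theta/2-o(1)}$ of every Markov piece with time at least $D$ is then absorbed within a further time $O(K^2D)$. Absorption by time $t$ is determined by pieces of depth $t+D$. So Markov pieces of later time that contain an unabsorbed point are disjoint from the absorbed set.

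We can therefore alternate (a) and (b) for $\Omega/\eta$ rounds. This takes less than $T'$ steps and leaves measure at most $e^{-\Omega}$. Straying has already been bounded. ∎

We now modify the motion inside $J$. In cases (S1) and (S4) we discard particles that enter $J$, setting their position to zero. In cases (S2) and (S3) we *freeze* them into an exactly periodic or ballistic motion, as follows.

Let $r=r_K$, and let $\omega\in\Gamma$ satisfy $M^r(C_K)\subset\omega I_K$. Then $\omega^2$ is a shift by an integer $w$. Define $\tilde c_t=M^t(c)$ for $0\le t<r$ and $\tilde c_{t+r}=\omega\tilde c_t$. A particle first entering a copy $\chi J$, $\chi\in\Gamma$, continues along $\chi\tilde c_t$. The true particle stays in the same cell as the frozen one as long as its returns are central. Let $\tilde F$ be the function (2) for the modified positions $\tilde x_n$.

**Lemma 6.** *One has $\tilde F(s)\asymp F(s)$ for $T^{-1-5\theta}\le s\le T^{-1-4\theta}$.*

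*Proof.* Times beyond $T^{1+6\theta}/2$, and events of probability $O(T^{-20})$, contribute $O(1)$ to either function. This settles (S1) and (S4).

In (S2), let $\beta$ be the positive fixed point of $g$. The set $J\setminus(-\beta,\beta)$ has relative measure $e^{-\delta\Omega}$ at most. The same holds for the central gap through which points leave $(-\beta,\beta)$. The two branches outside the gap map onto $(-\beta,\beta)$, so the capacity bound applies at every return. Hence the probability of escaping within $T^2$ returns is $O(T^2e^{-\delta\Omega})$.

In (S3), let $W$ be a landing domain of $J$, with entry time $n_W$ and inverse branch $h_W$. By Lemma 1, $h_W$ has bounded distortion on $C_K$. Particles entering $I_K^{N/2}$ remain trapped for a time at least $T^{1+6\theta}/2$. The others enter $\pm\Delta_j$ with $N_*\le j<N/2$; call them *early*. By (6) they form a fraction $O(1/N_*)$ of $W$. The frozen motion depends only on $W$, so their frozen contribution after entry is $O(\tilde F/N_*)$. It remains to bound their true contribution after they leave the cascade.

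Choose $i\in\{j_*,j_*+1\}$ with $j-i$ even. The map $g^{j-i}:\pm\Delta_j\to\Delta_i$ has bounded distortion, and $|\Delta_i|\asymp1$. It pairs each early point $x\in h_W(\pm\Delta_j)$ with a point $x'\in h_W(\Delta_i)$, in such a way that $|dx/dx'|\lesssim|\Delta_j|$ and
$$x_{n+(j-i)r}=x'_n\pm(j-i)w/2\qquad(n\ge n_W).$$
Use $(j-i)^2e^{-s(j-i)r}\lesssim(rs)^{-2}$ and sum over $j$. The contribution in question is at most a constant times
$$\frac1{N_*}\sum_W\left[\int_{h_W(I_K^{j_*})}\sum_ne^{-sn}x_n'^2\,dx'+|W|\,e^{-sn_W}\frac{w^2}{r^2s^3}\right]. \tag{11}$$
A frozen particle advances by $\pm w$ every $2r$ steps, so the second terms sum to $O(\tilde F)$.

The pieces $h_W(I_K^{j_*})$ are nested or disjoint. A definite fraction of each, namely $W$, meets none of the smaller ones. So the points covered more than $\Omega$ times have measure at most $e^{-\delta\Omega}$, and the first terms sum to $O(\Omega F)$. Altogether
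$$F\lesssim\tilde F+\Omega F/N_*,\qquad \tilde F\lesssim F+\tilde F/N_*,$$
which proves the lemma. ∎

*Proof of Theorem 1.* We continue with the third case. Take the maximal members of the family of good pieces and landing domains of $J$ with time at most $T'$. By Lemma 5, they partition each seed and each initial cell up to relative measure $O(e^{-\Omega/3})$. Points of a maximal good piece do not enter $J$ before its time. We iterate the resulting transitions between seeds and discard particles in the unpartitioned remainder. Compositions of transitions have bounded distortion, so this changes $\tilde F$ by $O(1)$ in the range of Lemma 6.

Work modulo $\mathbb Z$, with the two copies $\pm S$ of each seed. If a good piece $X$ is mapped in time $t$ onto $\pm S'+p$, with inverse branch $h$, give it the weight $e^{-st+\xi p}$. Define
$$\mathcal L\phi=\sum_Xe^{-st+\xi p}\,|h'|\,\phi\circ h,\qquad \|\phi\|=\sum_S|S|\Big(\sup_S|\phi|+|S|\operatorname{Lip}_S\phi\Big).$$
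Let $\Pi$ average over each copy. Its rank $\nu$ is bounded independently of $T$.

For complex $|s|,|\xi|\le\delta/T'$ the weights have modulus at most $2$. The branches are almost affine, and their domains are small in the seeds containing them. Hence $\mathcal L$ is bounded and $\mathcal E=(1-\Pi)\mathcal L$ has norm at most $1/2$. The factorization
$$1-\mathcal L=\big(1-\Pi\mathcal L(1-\mathcal E)^{-1}\big)(1-\mathcal E)$$
expresses $(1-\mathcal L)^{-1}$ as a bounded holomorphic operator divided by a bounded holomorphic $\nu\times\nu$ determinant $d(s,\xi)$.

For real $s>0$ and $\xi=0$, the operator $\mathcal L$ contracts $L^1$ by $e^{-s}$, and $\|\mathcal L\phi\|\le\frac12\|\phi\|+\|\mathcal L\phi\|_{L^1}$. Thus $\|(1-\mathcal L)^{-1}\|\lesssim1/s$, and $|d(s,0)|\gtrsim s^\nu$.

Consider $\sum_ne^{-sn}\langle e^{\xi\tilde x_n}\rangle$, with discarded particles omitted. It is obtained from $(1-\mathcal L)^{-1}$ by adding the initial transition and summing over the times within a transition. These operations are holomorphic and bounded by $T^{O(1)}$. Frozen particles contribute geometric series with denominators $1-e^{-2rs\pm\xi w}$. Differentiating twice at $\xi=0$ and adding $1/(1-e^{-s})$, we obtain
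$$\tilde F(s)=\mathcal P(s)/\mathcal Q(s). \tag{12}$$
Here $\mathcal P$ and $\mathcal Q$ are holomorphic and bounded by $T^{O(1)}$ on $|s|<\delta/T'$. In the range of Lemma 6 they satisfy $|\mathcal P|\ge|\mathcal Q|\ge T^{-O(1)}$.

In that range $sT'\le T^{-\theta}$. By Cauchy's estimates, the Taylor terms of $\mathcal P$ and $\mathcal Q$ above some degree $d_0$, independent of $T$, are negligible. Two of the remaining terms of one series are within a factor $4(d_0+1)$ of each other only on an interval of $\log s$ of bounded length. Remove these boundedly many intervals. There remains an interval of $\log s$ of length $\gtrsim\log T$ on which each series is dominated by a single term. There $\tilde F$, and hence $F$, is comparable to a constant times an integer power of $s$. This is (3).

In the first case, $c$ never returns to some $P^m$, and all cycles are repelling by Singer's theorem. Take as the only seed a small interval $S\ni c$ whose boundary orbits avoid it, with $\hat S=P^m$. Such intervals exist because preimages of $\frac12\mathbb Z$ accumulate at $c$. All return branches extend onto $\hat S$, and the return times have exponential tails by Mañé's theorem. The construction above then makes $F$ meromorphic near $s=0$. So (3) holds for all large $t$.

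In the second case, there is an infinite cascade $g:C\to I$. Its intersection $I^\infty$ is an invariant interval of positive length. If the associated $\omega\in\Gamma$ is a nonzero translation, the points of $I^\infty$ move ballistically and $m_n\asymp n^2$.

Otherwise $\omega^2$ is the identity, and the displacement during any run of central returns is bounded. At each Markov visit to $C$ the density has bounded distortion, by Lemma 1. So a definite fraction falls into $I^\infty$. The rest leaves the cascade with bounded density, because the $\Delta_j$ are disjoint and stay away from $c$. Every non-repelling cycle attracts $c$ and thus meets $C$. By Mañé's theorem, the time to the next visit to $C$ has exponential tails. Hence the total time spent outside runs has exponential tails, and $m_n$ is bounded. ∎

*Proof of Theorem 2.* Put $z_n(a)=M^n(c)$. These functions are analytic for $a>1/2\pi$. None is a constant in $\frac12\mathbb Z$, since for $a$ slightly above $1/2\pi$ the critical orbit approaches $1/2$ without reaching it.

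Near a parameter in $\mathcal M$, the range of some $z_n$ therefore contains one side of a point of $\frac12\mathbb Z$. The map expands distances from this point up to the adjacent critical points, and $M(c)>1$. So later ranges cross further points of $\frac12\mathbb Z$. Repeating the argument, we find arbitrarily long ranges. Hence arbitrarily close to any parameter of $\mathcal M$ there are parameters with $z_n=c+p$, $p\ne0$, and parameters with $z_n=-c+p$.

Take the component of the complement of $\mathcal M$ containing such a parameter. On it the cells visited by $c$ are constant, and periodic modulo $\Gamma$. Its endpoint $a_*$ on the side of the original parameter is not in $\mathcal M$. Otherwise all late cells would adjoin a single point, whereas the cells of $c$ and $M(c)$ have no common endpoint. So $a_*$ belongs to the component and to $\mathcal B$.

The extreme values of the iterated images of the interval between $c$ and $f^n(c)$ are points of the critical orbit modulo $\Gamma$. By continuity, these images avoid $\frac12\mathbb Z$ throughout the component. At $a_*$ the point $f^n(c)$ thus lies in every piece containing $c$. The return times of the nest are bounded, and we are in the second case. The exponent is $2$ if $z_n=c+p$ was chosen, and $0$ otherwise. This proves density.

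Each $m_n$ is continuous in $a$. So for all $\varepsilon>0$ and $n_0$, the conditions "$m_n>n^{2-\varepsilon}$ for some $n>n_0$" and "$m_n<n^\varepsilon$ for some $n>n_0$" define open dense subsets of $\mathcal B$. Baire's theorem completes the proof. ∎

We close with a remark on the scope of these results. A fractional exponent fitted to a simulation of (1) can describe only a finite range of times or an oscillation, never a limit. The value $\gamma=1$ means growth like $n^{1+o(1)}$ and does not by itself imply that a diffusion coefficient exists. The quadratic nature of the critical point enters through (4) and Lemma 2, and we make no claim for flatter extrema. It remains open which pairs $(\gamma_-,\gamma_+)$ occur, and whether $\kappa$ can be chosen independently of $a$.

---

[1] T. Geisel and J. Nierwetberg, Phys. Rev. Lett. **48**, 7 (1982); M. Schell, S. Fraser and R. Kapral, Phys. Rev. A **26**, 504 (1982).

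[2] R. Klages and J. R. Dorfman, Phys. Rev. Lett. **74**, 387 (1995); G. Keller, P. J. Howard and R. Klages, Nonlinearity **21**, 1719 (2008).

[3] T. Geisel and S. Thomae, Phys. Rev. Lett. **52**, 1936 (1984); T. Geisel, J. Nierwetberg and A. Zacherl, Phys. Rev. Lett. **54**, 616 (1985).

[4] N. Korabel and R. Klages, Phys. Rev. Lett. **89**, 214102 (2002); Physica D **187**, 66 (2004).

[5] H. Takahasi, *Asymptotic likelihood of chaos for smooth families of circle maps*, arXiv:0908.0448.

[6] H. Bruin, S. Luzzatto and S. van Strien, Ann. Sci. Éc. Norm. Supér. **36**, 621 (2003); J. Rivera-Letelier and W. Shen, *ibid.* **47**, 1027 (2014).

[7] F. Hofbauer and G. Keller, Commun. Math. Phys. **127**, 319 (1990).

[8] M. Lyubich, Acta Math. **178**, 185 (1997); Theorems II and III in §5 of arXiv:math/9503215.

[9] M. Lyubich, *Note on the geometry of generalized parabolic towers*, arXiv:math/0212382.

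[10] A. Avila and C. G. Moreira, Ann. of Math. **161**, 831 (2005).

[11] O. Sarig, Invent. Math. **150**, 629 (2002).

[12] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, Berlin, 1993).

[13] Yoccoz's lemma; see E. de Faria and W. de Melo, J. Eur. Math. Soc. **1**, 339 (1999).
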